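\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\O{{\mathcal{O}}}
\def\Q{{\mathbb{Q}}}
\def\PP{{\mathbb{P}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Effective abundance and Albanese maps]{Effective abundance for non-uniruled varieties with Albanese fibers of dimension at most two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We make abundance effective for non-uniruled minimal 3-fold pairs $(X,B)$ with non-trivial Albanese map in characteristic $p>5$. If the non-zero coefficients of $B$ are at least $\delta$, there is an integer $b\le 66$ such that $\lfloor m(K_X+B)\rfloor$ defines the Iitaka fibration for every multiple $m\ge 10^9/\delta$ of $b$. The same bounds hold in every dimension when $K_X+B$ is semi-ample and the Albanese fibers have dimension at most two. For $B=0$ we determine the smallest $m$ that works for all such varieties.
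\end{abstract}

\maketitle

\section{Introduction}

Let $(X,B)$ be a $\Q$-factorial minimal klt 3-fold in characteristic $p>5$. L. Zhang \cite{Zh19} proved that $K_X+B$ is semi-ample if $X$ is non-uniruled and its Albanese map is non-trivial. Later work removed the first condition and reached lc pairs and $p>3$ (\cite{Zh20}, \cite{Wi17}, \cite{Xu24}). The last case of abundance for arbitrary lc 3-folds is treated in the recent preprints \cite{OA26a} ($p>3$) and \cite{BWX26} ($p>42$).

Abundance does not say which multiple of $K_X+B$ has sections, or which multiple gives the Iitaka fibration. We answer both questions in the setting of \cite{Zh19}, with bounds independent of $X$ and $p$. Throughout, $\delta\in(0,1]$ is a rational number.

\begin{thm}\label{threefolds}
Let $X$ be a normal projective non-uniruled 3-fold over an algebraically closed field of characteristic $p>5$, and let $B$ be an effective $\Q$-divisor whose non-zero coefficients are at least $\delta$. Suppose that

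(1) $(X,B)$ is lc and $K_X+B$ is nef; and

(2) the Albanese morphism $a_X\colon X\to A_X$ is non-trivial.\\
Then $K_X+B$ is semi-ample, and there is a positive integer $b\le 66$ such that $|\lfloor m(K_X+B)\rfloor|$ defines the Iitaka fibration for every $m\ge 10^9/\delta$ divisible by $b$.
\end{thm}

Semi-ampleness is quoted from \cite{Xu24}. The effective statement is a special case of the next theorem, which has no condition on the dimension or the singularities of the pair.

\begin{thm}\label{main}
Let $X$ be a normal projective non-uniruled variety over an algebraically closed field of characteristic $p>5$, and let $B$ be an effective $\Q$-divisor whose non-zero coefficients are at least $\delta$. Suppose that $K_X+B$ is semi-ample and that $\dim X-\dim a_X(X)\le 2$. Let $b$ be the order of the canonical class of the generic fiber of the Iitaka fibration of $K_X+B$.

(1) We have $\varphi(b)\le 20$, where $\varphi$ is Euler's function. In particular $b\le 66$.

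(2) Let $m\ge 10^9/\delta$. Then $|\lfloor m(K_X+B)\rfloor|$ defines the Iitaka fibration if $b$ divides $m$, and is empty otherwise.
\end{thm}

The number $66$ and the linear dependence on $1/\delta$ are optimal, and no uniform multiple is base point free (Remark \ref{sharp}). We have not optimized the factor $10^9$. It is small enough to give the exact universal pluricanonical degree.

\begin{cor}\label{optimal}
Put $m_0=2^5\cdot3^3\cdot5^2\cdot7\cdot11\cdot13\cdot17\cdot19$. For a positive integer $m$ the following are equivalent.

(1) For every $p>5$ and every smooth projective non-uniruled 3-fold $X$ with non-trivial Albanese map, $|mK_X|$ defines the Iitaka fibration.

(2) The same holds for every $X$ in Theorem \ref{main} with $B=0$.

(3) The integer $m$ is divisible by $m_0$.
\end{cor}

We do not obtain an unconditional bound for Albanese fibers of dimension three or more. For fibers of log general type, the proof reduces the problem to the fiber in every characteristic.

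\begin{thm}\label{anyd}
For each $d$ there is a constant $C(d)$ with the following property. Let $(X,B)$ be as in Theorem \ref{main}, but with any $p>0$ and with $\dim X-\dim a_X(X)=d$. Suppose that the Seshadri constant of $K_X+B$ at a very general point of a very general reduced Albanese fiber is at least $\delta$. Then $|\lfloor m(K_X+B)\rfloor|$ defines the Iitaka fibration for all $m\ge C(d)/\delta$.
\end{thm}

In characteristic zero, explicit bounds for irregular varieties appear in \cite{JLT13}, \cite{Su12} and \cite{LW26}, and a bound depending only on the dimension is given in the preprint \cite{OA26b}. In characteristic $p$, surfaces are treated in \cite{KU85} and \cite{Ek88}, and irregular varieties of general type in \cite{ZY14} and \cite{Zh22}. Chen, Wang and Zhang \cite{CWZ24} bound the index of terminal $K$-trivial 3-folds of irregularity two and ask for a bound in irregularity one. Theorem \ref{main} (1) answers this for non-uniruled 3-folds when $p>5$.

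\medskip

\textbf{Strategy of the proof:}
Write $K_X+B\sim_\Q h^*N$, where $h\colon X\to Z$ is the Iitaka fibration. Wild fibers make the coefficients of $N$ hard to compute. We use instead that all Frobenius base changes of $X$ are non-uniruled, an idea of Patakfalvi \cite{Pa20}. This shows that $\lfloor mN\rfloor-K_Z-(m-1/\delta)N$ is pseudo-effective. The trace of Frobenius \cite{MS14} and continuous global generation \cite{PP03}, combined as in \cite{ZY14}, then reduce the theorem to a lower bound for a Seshadri constant of $N$.

This bound is the main step. In the essential case $Z$ is birationally the quotient of an Albanese fiber by a finite commutative group scheme of unbounded order. Following Xiao's strategy for abelian automorphism groups of complex varieties \cite{Xi95}, we look for a pencil of semi-invariants of bounded degree. Our group scheme need not be reduced or diagonalizable. We show that if there is no such pencil, then the fiber is birational to an orbit of a linear algebraic group, which is impossible.

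To bound $b$, we prove isotriviality by the method of \cite{PZ19} and apply Matsumoto's theorem on $\mu_n$-actions on K3 surfaces \cite{Ma23}.

\medskip

Sec. \ref{pre} contains preliminary lemmas. Sec. \ref{sections} constructs sections on $Z$, Sec. \ref{abelian} bounds Seshadri constants, and Sec. \ref{index} bounds the index. The results above are proved in Sec. \ref{proof}.

\medskip

\textbf{Notation and Conventions:}
The ground field $k$ is algebraically closed of characteristic $p>0$. We enlarge it to be uncountable, and pass freely between very general fibers and geometric generic fibers. Ambient varieties are normal and projective, and divisors are $\Q$-Weil divisors. A \emph{fibration} is a morphism $h\colon X\to Z$ with $h_*\O_X=\O_Z$. A linear system \emph{defines} $h$ if it is non-empty and the ratios of its sections generate $k(Z)$. The \emph{normalized fiber} of a morphism is the normalization of a reduced irreducible component of a very general fiber over the image.

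Non-uniruledness is inherited by generically finite covers, by purely inseparable quotients, and by subvarieties through a very general point.

A divisor $M$ is \emph{pseudo-effective} if, for an ample $H$ and all rational $t>0$, the divisor $M+tH$ is $\Q$-linearly equivalent to an effective one. We write $M\preceq M'$ if $M'-M$ is pseudo-effective. The polar divisor of a rational function $f$ is $(f)_\infty$. We write $\Sigma(D)$ for the reduced divisor supporting the fractional part $\{D\}$.

A \emph{$\delta$-pair} is a pair $(X,B)$ such that $X$ is non-uniruled, $K_X+B$ is $\Q$-Cartier, and all non-zero coefficients of $B$ are at least $\delta$. For rational $\Lambda\ge1$, we say that $(X,D)$ has \emph{type $\Lambda$} if $X$ is non-uniruled, $D$ is a nef $\Q$-Cartier divisor, and
$$K_X+\Sigma(D)\preceq\Lambda D .$$

For a morphism $a$ on $X$ and a nef divisor $D$, let $\eps_a(D)$ be the infimum of $D\cdot C/\mathrm{mult}_xC$ over the curves $C$ through a very general point $x$ that are contracted by $a$. We write $\eps(D)$ if $a$ is constant.

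\section{Preliminaries}\label{pre}

\subsection{Pseudo-effective Weil divisors}

\begin{lem}\label{descent}
Let $h\colon X\to Z$ be surjective, $M$ a divisor on $Z$, and $E$ a pseudo-effective divisor on $X$. If $E\le h^*M$ along every prime divisor whose image has codimension at most one, then $M$ is pseudo-effective.
\end{lem}

\begin{proof}
Let $H$ be very ample. The map $E\mapsto h_*(E\cdot H^{\dim X-\dim Z})$ preserves effective classes, hence pseudo-effective ones. It kills the remaining prime divisors and sends $h^*M$ to a positive multiple of $M$.
\end{proof}

The next lemma is well known for smooth varieties. We need it without resolution of singularities.

\begin{lem}\label{psef}
If $X$ is non-uniruled, then $K_X$ is pseudo-effective.
\end{lem}

\begin{proof}
Put $n=\dim X$. Let $\mu\colon\hat X\to X$ be the normalized blow-up of the $n$-th Fitting ideal of $\Omega_X$, and let $\O(-J)$ be the inverse image of that ideal. The sheaf $\mu^*\Omega_X/\text{torsion}$ is locally free. Let $\hat K$ be its determinant. Then $\mu_*(\hat K+nJ)\sim K_X$.

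If $K_X$ is not pseudo-effective, neither is the Cartier divisor $\hat K+nJ$. The pseudo-effective cone is dual to the cone of movable curves (\cite[Theorem 2.22]{FL17}, applied to a smooth alteration). So through a general point $x$ there is a map $u\colon C\to\hat X$ from a smooth projective curve with $\deg u^*(\hat K+nJ)<0$. Composing with a power of Frobenius, we make this degree smaller than $-n\,g(C)$.

Let $\sigma$ be the induced section of $X\times C\to C$. The torsion of $\sigma^*\Omega_{X\times C/C}$ has length $\deg u^*J$. A dilatation at a non-smooth point of the family lying on $\sigma$ lowers this length by at least one \cite[\S3.3, Proposition 5]{BLR90}. It raises the degree of the torsion-free quotient by at most $n$, since the old quotient contains a uniformizer times the new one. We obtain a model that is smooth over $C$ along $\sigma$, in which the normal bundle of $\sigma$ has degree greater than $n\,g(C)$. By Riemann--Roch, $C\to X$ deforms while one point keeps the image $x$. Bend-and-break gives a rational curve through $x$, a contradiction.
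\end{proof}

In particular, if $(X,B)$ is a $\delta$-pair and $D=K_X+B$ is nef, then
\begin{equation}\label{type}
K_X+B_{\mathrm{red}}\le K_X+B/\delta\preceq D/\delta ,
\end{equation}
so $(X,D)$ has type $1/\delta$.

\subsection{General fibers}

\begin{lem}\label{fiber}
Let $F$ be the normalized fiber of a morphism $h\colon X\to Z$.

(1) We have $K_X|_F\sim K_F+C$ with $C$ effective and integral. Hence a $\delta$-pair $(X,B)$ induces a $\delta$-pair $(F,C+B|_F)$. If $(X,D)$ has type $\Lambda$, so does $(F,D|_F)$.

(2) Suppose that $X$ is non-uniruled, $h$ is a fibration, and $(K_X+B)|_F\sim_\Q0$ for a divisor $B$ with effective horizontal part. Then $B$ is vertical and the geometric generic fiber is normal.
\end{lem}

\begin{proof}
By Stein factorization we may assume that $h$ is a fibration. The formula is \cite[Theorem 1.1]{Ta18}, which also gives $C\ne0$ if the generic fiber is not geometrically normal. The rest of (1) follows by restriction. In (2), the divisor $-(C+B|_F)\sim_\Q K_F$ is pseudo-effective by Lemma \ref{psef}. Hence $C=B|_F=0$.
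\end{proof}

\subsection{Separability of maps to abelian varieties}

A morphism $a\colon X\to A$ to an abelian variety is \emph{maximal} if its image generates $A$ and it does not factor through an isogeny of degree greater than one. Up to translation, any morphism to an abelian variety is a maximal morphism followed by a finite homomorphism. If $a$ is maximal, the pull-back of invariant $1$-forms is injective \cite[Th\'eor\`eme 4]{Se58}. The following argument comes from \cite[Theorem 4.1]{Zh19} and goes back to \cite{Ek87}.

\begin{lem}\label{insep}
Let $X$ be non-uniruled and $a\colon X\to A$ maximal.

(1) Either $a$ is surjective and separable, or $(f)_\infty\preceq 2K_X$ for some non-constant $f\in k(X)$.

(2) If $K_X\cdot H^{\dim X-1}=0$ for an ample $H$, then $a$ is a fibration.\\
In particular, a variety that is finite over an abelian variety and has $K_X\cdot H^{\dim X-1}=0$ is an abelian variety.
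\end{lem}

\begin{proof}
We work on the smooth locus. Let $\mathcal L\subset\Omega_X$ be the saturation of the image of $a^*\Omega_A$, and let $\pi\colon X\to X'$ be the quotient by the foliation $\mathcal L^\perp$. The canonical bundle formula for this quotient \cite{Ek87} reads
$$pK_X\sim\pi^*K_{X'}+(p-1)\det\mathcal L .$$
By Lemma \ref{psef} for $X$ and $X'$, we get $\det\mathcal L\preceq 2K_X$.

Choose invariant forms $\omega_1,\dots,\omega_r$ giving a basis of $\mathcal L$ at the generic point. If $r=\dim A$, then $a$ is surjective and separable. Otherwise take an invariant form outside their $k$-span and write its pull-back as $\sum f_ia^*\omega_i$. Some $f_i$ is non-constant, and by Cramer's rule it is a ratio of two sections of $\det\mathcal L$. This proves (1).

In (2) no such function exists, so $r=\dim A$. Moreover the section $a^*(\omega_1\wedge\dots\wedge\omega_r)$ of $\det\mathcal L$ has no divisorial zeros. Thus the finite part of the Stein factorization of $a$ is \'etale in codimension one. By purity and the Serre--Lang theorem it is an isogeny, and by maximality it is an isomorphism.
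\end{proof}

\subsection{Pencils}

When we use the pencil of a non-constant function $f$, we first extract $p$-th roots so that $f$ is not a $p$-th power. This only decreases $(f)_\infty$, and it makes the general member reduced.

\begin{lem}\label{pencil}
Let $D$ be nef and $\Q$-Cartier, and suppose that $(f)_\infty\preceq cD$ with $f$ non-constant. Let $x\in X$ be very general. Let $Y_0$ be the component through $x$ of the member of the pencil through $x$, and let $Y$ be its normalization.

(1) If $C\not\subset Y_0$ is a curve through $x$, then $cD\cdot C\ge\mathrm{mult}_xC$.

(2) If $(X,D)$ has type $\Lambda$, then $(Y,D|_Y)$ has type $2(\Lambda+c)$.
\end{lem}

\begin{proof}
For every rational $t>0$, the divisor $cD+tH$ is $\Q$-linearly equivalent to an effective divisor that equals $Y_0$ near $x$. This gives (1).

For (2), write $(\Lambda+c)D+tH\sim_\Q K_X+Y_0+\Sigma(D)+E_t$, where $E_t\ge0$ does not contain $Y_0$. By adjunction \cite[Proposition 4.5]{Ko13}, the restriction to $Y$ is $K_Y+\mathrm{Diff}$ with $\mathrm{Diff}\ge0$. We claim that $\mathrm{Diff}\ge\frac12\Sigma(D|_Y)$.

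A component $P$ of $\Sigma(D|_Y)$ lies over a codimension two point of $X$. If $X$ is regular there, this point lies on $\Sigma(D)$, so $P$ has coefficient at least one in $\mathrm{Diff}$. Otherwise take the minimal resolution of the two-dimensional local ring. The crepant boundary is effective. Let $Y'$ be the strict transform of $Y_0$, let $E$ be an exceptional curve through the image of $P$, and let $\beta$ be the coefficient of $E$. Put $r=h^0(\O_E)$. Then
$$\beta(-E^2)\ge K\cdot E+Y'\cdot E\ge\max\{0,-E^2-2r\}+r\ge -E^2/2 .$$
Thus $\beta\ge\frac12$, which proves the claim. Letting $t\to0$ gives $K_Y+\frac12\Sigma(D|_Y)\preceq(\Lambda+c)D|_Y$. Since $K_Y$ is pseudo-effective, (2) follows.
\end{proof}

\subsection{Curves and surfaces}

\begin{lem}\label{low}
(1) If $(F,D)$ is a curve of type $\Lambda$ with $\deg D>0$, then $\deg D\ge1/\Lambda$.

(2) Let $p>5$, and let $(F,B)$ be a $\delta$-pair of dimension two with $D=K_F+B$ nef and not numerically trivial. Then $(f)_\infty\preceq(66/\delta)D$ for some non-constant $f$. If $D$ is big, then $\eps(D)\ge\delta/134$.
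\end{lem}

\begin{proof}
(1) Either $D$ is integral, or $\Lambda\deg D\ge\deg(K_F+\Sigma(D))\ge1$.

(2) Take a log resolution $F'\to F$. Let $B'$ be the reduced divisor formed by the exceptional curves and the strict transform of $B$. By \eqref{type} and push-forward, it suffices to find $f$ with $(f)_\infty\preceq66(K_{F'}+B')$. As $F'$ is non-uniruled, $\kappa(F')\ge0$. If $\kappa(F')\ge1$, then $h^0(14K_{F'})\ge2$ by \cite{KU85} and \cite{Ek88}.

Suppose that $\kappa(F')=0$. Let $\rho\colon F'\to F_0$ be the minimal model and put $B_0=\rho_*B'$. The divisor $D$ induces a non-zero nef class on $F_0$ supported on $B_0$. So $B_0$ is not negative definite.

Assume first that a component $C$ of $B_0$ has a point of multiplicity at least $4$. Let $F_1\to F_0$ blow up the singular points of $C$, including the infinitely near ones, with multiplicities $m_i$. Let $C_1$ be the strict transform. By Riemann--Roch,
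$$h^0(2K_{F_1}+C_1)\ge\chi(\O_{F_0})+g(C_1)-1+\sum(m_i-1)\ge2 .$$
The surface $F'$ dominates $F_1$, and the pull-back of $2K_{F_1}+C_1$ is at most $2K_{F'}+B'$. This gives $f$.

Otherwise $B_0$ supports a nef integral divisor $L>0$ of multiplicity at most $11$ at every point. Indeed, take a component of non-negative square if there is one. If there is none, all components are $(-2)$-curves. We then take the sum of two of them meeting at least twice, or the primitive isotropic divisor of an extended Dynkin subdiagram. If $L^2>0$, then $h^0(6L)\ge2$ by Riemann--Roch. If $L^2=0$, a multiple of $L$ is a fiber of an elliptic fibration \cite[Chapter 7]{Ba01}. Multiple fibers on $F_0$ have multiplicity at most $6$ by \cite{BM77}, so again $h^0(6L)\ge2$. Finally $\rho^*L\le11(K_{F'/F_0}+B')$, which gives $f$.

If $D$ is big, apply Lemma \ref{pencil} with $\Lambda=1/\delta$ and $c=66/\delta$, and apply (1) to the curve $Y$.
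\end{proof}

\section{Sections on the base of the Iitaka fibration}\label{sections}

In this section $q=p^e$, and $\Phi$ denotes the $e$-th iterate of the absolute Frobenius.

\begin{prop}\label{birational}
Let $a\colon Z\to A$ be a morphism to an abelian variety with $\dim Z-\dim a(Z)=d$. Let $N$ be nef and big with $\eps_a(N)\ge\eps>0$. Call an integral divisor $M$ \emph{admissible} if $K_Z+\lambda N\preceq M$ for some rational $\lambda>2d/\eps$.

(1) If $A=0$ and $M$ is admissible, then $|M|$ is birational.

(2) If $M_1,M_2,M_3$ are admissible, then $|M_1+M_2+M_3|$ is birational.
\end{prop}

\begin{proof}
Let $M$ be admissible. Write $M-K_Z\sim_\Q P+E$, where $E\ge0$, $P$ is ample, and $\eps_a(P)>c>2d$ for a rational $c$. Let $Z^\circ$ be the set of smooth points outside $E$ at which this Seshadri bound holds and the reduced fiber of $a$ is smooth of dimension $d$. It contains the very general points of $Z$. In (2), intersect the three sets so obtained. It suffices to separate all subschemes of length two supported in $Z^\circ$.

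\emph{Step 1.} Let $\xi$ have length at most two and support in $Z^\circ$, and suppose that $a|_\xi$ factors through a reduced point $t$. We claim:
\begin{itemize}
\item[$(*)$] for every non-empty open $U\subset\Pic^0(A)$, the restrictions of the spaces $H^0(Z,M+a^*\alpha)$, $\alpha\in U$, span $H^0(\O_\xi(M))$.
\end{itemize}
Choose $s$ such that $sP$ is Cartier, $sE$ and $sc/2$ are integral, and $s(M-K_Z)\sim sP+sE$. Write $q=su+v$ with $0\le v<s$, and put
$$\mathcal L_q=\O_Z(K_Z+v(M-K_Z)+suP)\subset\O_Z(K_Z+q(M-K_Z)).$$
The trace of Frobenius gives a map $\Phi_*\mathcal L_q\to\O_Z(M)$, surjective along $Z^\circ$. For $q\gg0$, Fujita vanishing and relative Serre vanishing show that $a_*\Phi_*\mathcal L_q\otimes\alpha$ has no higher cohomology for any $\alpha\in\Pic^0(A)$. Hence the sections of its twists by $\alpha\in U$ together generate $a_*\Phi_*\mathcal L_q$ \cite[Proposition 2.13]{PP03}. It remains to show that $a_*\mathcal L_q\to a_*(\mathcal L_q/I_\xi^{[q]}\mathcal L_q)$ is surjective for $q\gg0$.

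Let $r\le2$ be the number of points of $\xi$. At each such point $z$, lift regular parameters of the reduced fiber to $x_1,\dots,x_d\in\mathfrak m_z$. Let $J$ be the ideal equal to $(x_1,\dots,x_d)+\mathfrak m_t^l\O_Z$ at these points and trivial elsewhere. Let $E_J$ be the exceptional divisor of its blow-up. On curves in the fiber, $J$ induces the maximal ideals of the points. So the Seshadri bound shows that $P-(c/r)E_J$ is ample over $A$, for any $l$. Relative Serre vanishing gives
$$R^1a_*(\mathcal L_q\otimes J^{suc/r})=0\qquad(q\gg0).$$
Writing $(x)=(x_1,\dots,x_d)$, we have
$$(x)^{dq}\subset\mathfrak m_z^{[q]},\qquad (x)^{(d+1)q}+\mathfrak m_z^{(\dim Z+1)q}\subset(\mathfrak m_z^2)^{[q]}$$
when $d\ge1$, and then $c/2>d$ and $c>d+1$. When $d=0$ we have $J\subset\mathfrak m_z^l$. In both cases, for $l$ large and fixed, $J^{suc/r}\subset I_\xi^{[q]}$ for all $q\gg0$. This proves $(*)$, and (1) follows.

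\emph{Step 2.} Let $\xi$ be any subscheme of length two supported in $Z^\circ$, and trivialize the $M_i$ on $\xi$. Suppose that $|M_1+M_2+M_3|$ does not separate $\xi$. By $(*)$ for single points, the image of $H^0(M_i+a^*\alpha)$ in $a^*\alpha|_\xi$ contains a generator for general $\alpha$. Multiplying sections shows that this image is a line $f_i(\alpha)$, and that
$$f_1(\alpha)f_2(\beta)f_3(-\alpha-\beta)$$
is independent of general $\alpha$ and $\beta$.

The generators of $a^*\alpha|_\xi$ modulo scalars form an extension of $\Pic^0(A)$ by the affine group $\O_\xi^\times/k^\times$, and the $f_i$ are rational sections of it. Varying $\beta$ in the relation above shows that $f_1$ is regular everywhere. Thus the pull-back of the Poincar\'e bundle to $\xi\times\Pic^0(A)$ comes from the second factor. By biduality, $a|_\xi$ factors through a reduced point. Then $f_1$ is a morphism from $\Pic^0(A)$ to an affine group, hence constant. This contradicts $(*)$.
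\end{proof}

\begin{lem}\label{many}
Let $N$ be ample on a variety $W$ of dimension $d\ge1$, with $\eps(N)\ge1/\Lambda$. For every integer $\lambda>d\Lambda$,
$$h^0(W,K_W+\lceil\lambda N\rceil)\ge(\lambda-d\Lambda)^dN^d/d!.$$
\end{lem}

\begin{proof}
Fix $c\in(d\Lambda,\lambda)$ and Cartier multiples $n_qN$ with $n_q/q\to c$. For $q\gg0$ they separate jets of order $dq$ at a very general point. So there is a generically bijective map $\O_W^{\oplus q^d}\to\Phi_*\O_W(n_qN)$. Apply $\mathcal Hom(-,\O_W(K_W+\lceil\lambda N\rceil))$. By duality we get an injection
$$\Phi_*\O_W(K_W+q\lceil\lambda N\rceil-n_qN)\hookrightarrow\O_W(K_W+\lceil\lambda N\rceil)^{\oplus q^d}.$$
The left side has at least $q^d(\lambda-c)^dN^d/d!+o(q^d)$ sections. Let $q\to\infty$, and then $c\to d\Lambda$.
\end{proof}

We next control the loss in rounding down a divisor on the base of a fibration $h\colon X\to Z$. If a prime divisor $S\subset X$ dominates a prime divisor $P\subset Z$, let $k_S$ be its multiplicity in $h^*P$.

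\begin{lem}\label{conductor}
Suppose that $X$ is non-uniruled and the generic fiber of the fibration $h$ is geometrically reduced. Put $R=\sum(k_S-1)S$. For every $q$ there is a pseudo-effective divisor $E_q$ on $X$ such that
$$E_q\le K_X-(1-1/q)(h^*K_Z+R)$$
along all prime divisors whose image has codimension at most one.
\end{lem}

\begin{proof}
Let $\pi\colon X_q\to X$ be the normalization of the reduced base change of $X$ by $\Phi\colon Z\to Z$. Over the open set where $X$ and $Z$ are both smooth, the base change is integral and Gorenstein. There duality gives
$$K_{X_q}+C\sim_\Q\pi^*\big(K_X-(1-1/q)h^*K_Z\big),$$
where $C$ is the conductor. The divisor $K_{X_q}$ is pseudo-effective by Lemma \ref{psef}. After push-forward, it suffices to prove $C\ge(1-1/q)\pi^*R$.

Let $s$ and $t$ be uniformizers at $S$ and $P$. Extend $v=\ord_S$ to $k(X_q)$, and put $n=k_S=v(t)$. The ring $\mathcal A=\O_{X,S}\otimes_{\O_{Z,P}}\O_{Z,P}^{1/q}$ is free over $\O_{X,S}$, with a basis $u_jt^{i/q}$ where $0\le i<q$ and the $u_j$ are units. Let $c=\sum c_{ij}u_jt^{i/q}$ lie in the conductor. Fix $i$ and put $l=\lceil n(i+1)/q\rceil$. The element $s^lt^{-(i+1)/q}$ is integral over $\mathcal A$, so its product with $c$ lies in $\mathcal A$. The coefficient of $u_jt^{(q-1)/q}$ in this product is $c_{ij}s^l/t$. Hence $v(c_{ij})\ge n-l$, and
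$$v(c_{ij}u_jt^{i/q})\ge n-\frac{n(i+1)+q-1}{q}+\frac{ni}{q}=(n-1)(1-1/q).\qedhere$$
\end{proof}

\begin{rem}\label{descend}
Let $h$ be a fibration, and let $D$ be $\Q$-linearly equivalent to the pull-back of a $\Q$-Cartier divisor. If $bD$ is principal on the generic fiber, then $bD-h^*(bN)$ is principal for some $\Q$-Cartier divisor $N$ on $Z$. If $D$ is vertical, we can arrange $D=h^*N$. Both facts hold because a function with vertical divisor lies in $k(Z)$.
\end{rem}

\begin{prop}\label{rounding}
Let $(X,B)$ be a $\delta$-pair, $D=K_X+B$, and $h\colon X\to Z$ a fibration. Suppose that $bD-h^*(bN)$ is principal, with $N$ $\Q$-Cartier. For every positive multiple $m$ of $b$,
$$H^0(X,\lfloor mD\rfloor)\cong H^0(Z,\lfloor mN\rfloor)\quad\text{and}\quad K_Z+(m-1/\delta)N\preceq\lfloor mN\rfloor .$$
\end{prop}

\begin{proof}
The isomorphism follows from $h_*\O_X=\O_Z$. We claim that
$$h^*\{mN\}\le R+B/\delta$$
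along every $S$ dominating a divisor of $Z$. If $S\subset\Supp B$, the right side has coefficient at least $k_S$. Otherwise $h^*(mN)$ is integral along $S$, so the coefficient on the left is an integer smaller than $k_S$.

Lemma \ref{conductor} applies by Lemma \ref{fiber}. The divisor $E_q+(1/\delta-1)K_X$ is pseudo-effective, and $K_X\sim_\Q h^*N-B$. So Lemma \ref{descent} and the claim show that
$$N/\delta-(1-1/q)(K_Z+\{mN\})$$
is pseudo-effective. Let $q\to\infty$.
\end{proof}

\section{Fibrations by abelian varieties and Seshadri constants}\label{abelian}

We begin with the algebraic lemma that produces pencils. An action of a finite group scheme on a field means a comodule algebra structure.

\begin{lem}\label{semiinv}
Let $W$ be non-uniruled of dimension $d\ge1$, and let a finite commutative group scheme $\Pi$ act on $k(W)$. Let $V\subset k(W)$ be a $\Pi$-stable subspace of finite dimension $v$. Suppose that $V$ maps $W$ birationally onto $W_0\subset\PP^{v-1}$, with $\deg W_0\le\rho v$ for an integer $\rho$. Put $j=(d+2)!\,(\rho+1)$, and let $V^j\subset k(W)$ be the image of $\Sym^jV$. Then $V^j$ contains linearly independent elements $s_0,s_1$ such that $s_1/s_0$ is $\Pi$-invariant.
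\end{lem}

\begin{proof}
Suppose not. Then each character of $\Pi$ has an eigenspace of dimension at most one in $V^j$, hence also in $V$. There are finitely many characters, and every non-zero $\Pi$-module contains an eigenvector. Therefore, for $w$ in a dense open set $W^\circ$, the evaluation $\mathrm{ev}_w$ kills no non-zero submodule of $V$ or of $V^j$.

This has two consequences. First, let $\mathcal A\subset\mathrm{End}(V)$ be the image of the commutative group algebra of $\Pi$. Then $V^\vee$ is free of rank one over $\mathcal A$, generated by $\mathrm{ev}_w$. Second,
$$I=\ker(\Sym^jV\to V^j)$$
is the largest submodule of $\Sym^jV$ killed by $\Sym^j\mathrm{ev}_w$.

Fix $w_0\in W^\circ$. For each $w\in W^\circ$ we have $\mathrm{ev}_w=\mathrm{ev}_{w_0}\circ u$ with $u\in\mathcal A^\times$. Since $\mathcal A$ is commutative, $u$ is an automorphism of the $\Pi$-module $V$. By the second consequence, $\Sym^ju$ preserves $I$. So the linear algebraic group
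$$\Gamma=\{u\in\mathcal A^\times:(\Sym^ju)(I)=I\}$$
has an orbit in $\PP^{v-1}$ that contains the image of $W^\circ$, and $I$ vanishes on this orbit. The components of the orbit are unirational, whereas $W_0$ is non-uniruled. Hence the closure of the orbit contains an irreducible subvariety $Y\supset W_0$ of dimension $d+1$.

The variety $Y$ spans $\PP^{v-1}$, and $v\ge d+2$. The standard estimate by successive general hyperplane sections bounds its Hilbert function:
$$h_Y(j)\ge(v-d-1)\binom{j+d}{d+1}\ge\frac{vj^{d+1}}{(d+2)!}=(\rho+1)vj^d .$$
On the other hand, $I$ vanishes on $Y$, and the degree of the $j$-th Veronese image of $W_0$ exceeds its codimension in its span. Thus
$$h_Y(j)\le\dim V^j\le j^d\deg W_0+d\le\rho vj^d+d .$$
These inequalities contradict $v>d$.
\end{proof}

A fibration $h\colon X\to Z$, together with a morphism $a\colon X\to A$ to an abelian variety, is \emph{of abelian type} if $(h,a)\colon X\to Z\times A$ is finite and surjective and the geometric generic fiber of $h$ is an abelian variety. Such an $h$ is equidimensional. Put $K=k(Z)$.

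\begin{lem}\label{product}
Let $(h,a)$ be of abelian type.

(1) For some $n>0$, the generic fiber over $Z$ of $\tilde X=X\times_{A,[n]}A$ is isomorphic over $A$ to $T\times A$, where $T$ is a finite $K$-scheme.

(2) Every vertical divisor on $X$ is the pull-back of a divisor on $Z$.
\end{lem}

\begin{proof}
The generic fiber $X_K$ is a torsor under an abelian variety $A_1$, and $a$ is equivariant along an isogeny $\phi\colon A_1\to A_K$. Choose $\psi\colon A_K\to A_1$ with $\phi\psi=[n]$. Then $(x,t)\mapsto(x-\psi(t),t)$ gives (1), with $T=a^{-1}(0)\subset X_K$.

Let $W$ be the normalization of $Z$ in a residue field of $T$. By (1) we get a finite surjection $W\times A\to X$ over $Z$. Outside a subset of codimension two in $Z$, the morphism $h$ is flat, so $X\times_ZW$ is irreducible and $W\times A$ maps onto it. The fibers of $h$ there are images of $A$, hence irreducible. This gives (2).
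\end{proof}

Define
$$c_d=(2d+3)(d+2)!\,(2^dd!+1),\qquad \gamma_1=c_1,\qquad \gamma_d=2(1+c_d)\gamma_{d-1}.$$
Thus $\gamma_1=90$, $c_2=1512$ and $\gamma_2=272340$.

\begin{thm}\label{seshadri}
Let $(h,a)$ be of abelian type with $\dim Z=d\ge1$. Let $N$ be ample on $Z$ and $D=h^*N$. Suppose that $(X,D)$ has type $\Lambda$ and that $\eps_a(D)\ge1/\Lambda$. Then $\eps(N)\ge1/(\gamma_d\Lambda)$.
\end{thm}

\begin{proof}
Replacing $A$ by an isogenous variety, we assume that $a$ is maximal. The generic fiber has trivial canonical bundle, so we may take $K_X$ vertical. By Lemmas \ref{product} and \ref{descent},
$$K_X+\Sigma(D)=h^*\Theta\quad\text{with}\quad\Theta\preceq\Lambda N .$$
We first find a non-constant $f\in K$ with
\begin{equation}\label{goal}
(f)_\infty\preceq c_d\Lambda N .
\end{equation}

\textbf{Case $a$ inseparable.} Lemma \ref{insep} gives $f\in k(X)$ with $(f)_\infty\preceq2K_X\preceq2\Lambda D$. Restriction to the generic fiber shows that the poles of $f$ are vertical, so $f\in K$. Lemma \ref{descent} gives \eqref{goal}.

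\textbf{Case $a$ separable.} Let $\tilde X\to X$ be the torsor under $\Pi=A[n]$ from Lemma \ref{product}. It is reduced because $a$ is separable. It is irreducible because $a$ does not factor through a non-trivial \'etale isogeny. Hence $T=\Spec L$ for a field $L$. The group scheme $\Pi$ acts on $L=H^0(\tilde X_K,\O)$ with invariants $K$.

Let $W$ be the normalization of $Z$ in $L$. The normalization of $\tilde X$ is $W\times A$. Write $\pi\colon W\times A\to X$ for the induced map. For general $t$, it maps $W\times\{t\}$ birationally onto a fiber of $a$. So $W$ is non-uniruled and $\eps(N_W)\ge1/\Lambda$, where the subscript denotes pull-back to $W$.

Let $\tilde X^\circ\subset\tilde X$ be the preimage of the smooth locus of $X$. It is Gorenstein, and its dualizing sheaf is the pull-back of $\omega_X$. Its conductor divisor $C$ on $W\times A$ is vertical. We can therefore choose $K_W$ so that its pull-back to $W\times A$ is $\pi^*K_X-C$. Put $\lambda=\lceil(2d+1)\Lambda\rceil$ and
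$$V=H^0\big(\tilde X^\circ,(K_X+\lceil\lambda D\rceil)|_{\tilde X^\circ}\big)\subset L .$$
This subspace is $\Pi$-stable, and
\begin{equation}\label{sandwich}
H^0(W,K_W+\lceil\lambda N_W\rceil)\subset V\subset H^0(W,\lfloor\Theta_W+\lambda N_W\rfloor).
\end{equation}
Indeed, a function in the first space is a section of $\pi^*(K_X+\lceil\lambda D\rceil)$ vanishing along the conductor, so it descends to $\tilde X^\circ$. The second inclusion follows from $\lceil\lambda D\rceil\le\lambda D+\Sigma(D)$.

By Proposition \ref{birational} (1), $V$ defines a birational map onto some $W_0$. By \eqref{sandwich} and Lemma \ref{many},
$$\deg W_0\le(\lambda+\Lambda)^dN_W^d\le2^d(\lambda-d\Lambda)^dN_W^d\le2^dd!\,\dim V .$$
Apply Lemma \ref{semiinv} with $\rho=2^dd!$. It gives a non-constant $f=s_1/s_0\in K$, whose polar divisor on $W$ is at most $\dv(s_0)+j(\Theta_W+\lambda N_W)$. Since $\lambda+\Lambda\le(2d+3)\Lambda$, pushing forward to $Z$ gives \eqref{goal}.

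\medskip

We finish by induction on $d$. For $d=1$, take degrees in \eqref{goal}. For $d>1$, let $z\in Z$ be very general, and let $Z_1$ be the component through $z$ of a member of the pencil. By Lemma \ref{pencil} (1), curves through $z$ not contained in $Z_1$ satisfy the required bound. The normalization $Y$ of $h^{-1}(Z_1)$ is of abelian type over the normalization of $Z_1$. It has $\eps_a(D|_Y)\ge1/\Lambda$, and $(Y,D|_Y)$ has type $2(1+c_d)\Lambda$ by Lemma \ref{pencil} (2). The induction hypothesis treats the curves in $Z_1$.
\end{proof}

\section{The index of a torsion canonical divisor}\label{index}

The proof of the next lemma follows Patakfalvi and Zdanowicz \cite{PZ19}.

\begin{lem}\label{isotrivial}
Let $f\colon Y\to C$ be a fibration onto a curve with $K_{Y/C}\sim_\Q0$. Suppose that the geometric generic fiber is Gorenstein and strongly $F$-regular. Let $H$ be an ample Cartier divisor. For sufficiently divisible $m$, all the polarized closed fibers $(Y_t,mH|_{Y_t})$ are isomorphic.
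\end{lem}

\begin{proof}
Let $F$ be the class of a fiber, and let $s$ be the largest real number with $H-sF$ nef. Suppose that $E\equiv r(H-s'F)$ is an effective Cartier divisor, where we allow $E=0$ and $r=0$. Choose a small rational $\tau>0$ with denominator prime to $p$, so that the geometric generic fiber with boundary $\tau E$ is strongly $F$-regular. Fix $m\gg0$. By \cite[Corollary 2.23]{Pa14} on that fiber, the trace of the relative Frobenius
$$f_*\O_Y\big(qmH+(1-q)(K_{Y/C}+\tau E)\big)\longrightarrow\Phi^*f_*\O_Y(mH)$$
is generically surjective for all sufficiently divisible $e$.

The sheaves $\O_Y((1-q)K_{Y/C})$ lie in finitely many isomorphism classes. By Fujita vanishing, the source therefore becomes globally generated after a twist of degree $-qu+O(1)$, where
$$u=ms+\tau r(s'-s).$$
So $f_*\O_Y(mH)$, twisted by a real class of degree $-u$, is nef. Hence $mH-uF$ is nef. If $r>0$, this forces $s'\le s$.

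Taking $E=0$ shows that $f_*\O_Y(mH)$ twisted by degree $-ms$ is nef. Suppose that the slope of $f_*\O_Y(mH)$ exceeded $ms$. Riemann--Roch for a high Frobenius pull-back would give an effective Cartier divisor on the corresponding base change of $Y$, proportional to $H-s'F$ with $s'>s$. A multiple of it descends to $Y$, a contradiction. So the slope is $ms$, and $s$ is rational.

For sufficiently divisible $m$, put $L=m(H-sF)$. The bundles $f_*\O_Y(jL)$ are numerically flat, commute with base change, and form an algebra generated in degree one. Numerically flat bundles form a Tannakian category in which every point gives a fiber functor \cite{La11}. Since $k$ is algebraically closed, these functors are isomorphic on the subcategory generated by $f_*\O_Y(L)$. Thus the section rings of all the fibers are isomorphic.
\end{proof}

\begin{thm}\label{indexthm}
Let $p>5$, and let $X$ be non-uniruled with $K_X\sim_\Q0$. Suppose that $\dim X-\dim a(X)\le2$ for a morphism $a$ to an abelian variety $A$. Then the order $b$ of $K_X$ satisfies $\varphi(b)\le20$. If $a$ is generically finite onto its image, then $b=1$, for any $p$.
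\end{thm}

\begin{proof}
We may assume that $a$ is maximal. By Lemmas \ref{insep} and \ref{fiber}, it is a fibration with normal very general fiber $F$. Let $U\subset A$ be open with complement of codimension at least two. Then $H^0(X_U,\O)=k$, so a torsion divisor class on $X$ that is trivial on $X_U$ is trivial. This proves the last assertion, and we assume $\dim F>0$.

As $F$ is non-uniruled and $K_F\sim_\Q0$, it is an elliptic curve or a surface with rational double points. In particular it is strongly $F$-regular \cite{Ha98}. The order $b_F$ of $K_F$ divides $4$ or $6$, and the canonical cover $F'\to F$ is an abelian variety or a K3 surface with rational double points \cite{BM77}. We may assume $A\ne0$.

\emph{Step 1: the monodromy is commutative.} Let $C\subset A$ be a very general complete intersection curve, with $C=A$ if $A$ is a curve. The variety $X_C$ is $S_2$ and Gorenstein in codimension one. On its normalization $Y$, the sum of $K_{Y/C}$ and the conductor is $\Q$-linearly trivial. Since $K_{Y/C}$ is pseudo-effective by Lemma \ref{conductor}, the conductor vanishes. So $Y=X_C$, and Lemma \ref{isotrivial} applies.

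Embed the fibers of $a$ over its flat locus by a suitable multiple of an ample divisor. Let $U$ be the locus where the Hilbert point lies in the $\mathrm{PGL}$-orbit of that of $F$. It is locally closed and contains the very general curves $C$. So it is open, with complement of codimension at least two. The stabilizer $\Gamma\subset\mathrm{PGL}$ of $F$ is a finite group scheme, because $F$ is non-uniruled. As $U$ is reduced, $X_U\to U$ is the $F$-bundle associated with a $\Gamma$-torsor.

This torsor extends over $A$ by purity for torsors under finite group schemes \cite[Lemme 2]{MB85}. By \cite{No83}, it is induced from some $[n]\colon A\to A$ by a homomorphism $\Pi=A[n]\to\Gamma$. Since $K_A\sim0$, we obtain
$$H^0(X_U,mK_X)=H^0(F,mK_F)^\Pi .$$
Thus $b=b_F\cdot\ord(\chi)$, where $\chi$ is the character of $\Pi$ on $H^0(F,b_FK_F)$.

\emph{Step 2: the order of the character.} Let $\Pi_0$ be the diagonalizable factor of $\Pi$. The restriction of $\chi$ to $\Pi_0$ has the same order as $\chi$. The diagonalizable group
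$$M=\{(g,t)\in\Pi_0\times\mathbb G_m:t^{b_F}=\chi(g)\}$$
acts on $F'$. It acts on the tautological canonical form through the character $t$, which has order $b$. So the image of $M$ in $\mathrm{Aut}(F')$ contains a subgroup $\mu_r$ on which this character has order $b$.

If $F'$ is a K3 surface with rational double points, a faithful action of $\mu_r$ forces $\varphi(r)\le20$, even when $p$ divides $r$ \cite[Theorem 1.2]{Ma23}. As $b$ divides $r$, we are done. If $F'$ is abelian, translations act trivially on forms. Then $b$ divides the order of a finite order automorphism of $F'$ fixing the origin, and $\varphi(b)\le4$.
\end{proof}

\section{Proof of the main results}\label{proof}

Let $(X,B)$ be as in Theorem \ref{main} or Theorem \ref{anyd}. Put $D=K_X+B$, $a=a_X$, $A=A_X$ and $d=\dim X-\dim a(X)$. Let $G$ be a very general fiber of the Iitaka fibration. By Lemma \ref{fiber}, $G$ is normal, $B$ is vertical and $K_G\sim_\Q0$. In particular $|\lfloor mD\rfloor|$ is empty if $b\nmid m$. Theorem \ref{indexthm}, applied to $G$, proves Theorem \ref{main} (1).

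By Lemma \ref{insep}, $a(G)$ is a translate of an abelian subvariety $A_0$. There are only countably many abelian subvarieties, so $A_0$ does not depend on $G$. Let $h\colon X\to Z$ be the Stein factorization of the product of the Iitaka fibration and $X\to A/A_0$. It is birational to the Iitaka fibration, and there is a morphism $a'\colon Z\to A/A_0$. Choose $N$ with $bD-h^*(bN)$ principal. Then $N$ is nef, big and $a'$-ample.

Let $Y$ and $Z_Y$ be corresponding normalized fibers of $X$ and $Z$ over $A/A_0$. Then $Y$ carries a $\delta$-pair, and $Y\to Z_Y$ is a fibration with very general fiber $G$. After a translation, $Y\to Z_Y\times A_0$ is surjective. Also $\dim Y=\dim A_0+d$, so $d':=\dim Z_Y\le d$. In the situation of Theorem \ref{main} we shall prove
\begin{equation}\label{bound}
\eps_{a'}(N)=\eps(N|_{Z_Y})\ge\frac{\delta}{4\cdot10^7}.
\end{equation}
This is vacuous if $d'=0$. In Sec. \ref{bigcase} and Sec. \ref{ellcase} we write $X,Z,A$ for $Y,Z_Y,A_0$.

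\subsection{The case $d'=d$}\label{bigcase}
Here $X\to Z\times A$ is generically finite, so $D$ is big on the normalized fiber of $a$. Lemmas \ref{fiber} and \ref{low} give $\eps_a(D)\ge\delta/134$.

Replace $X$ by the normalization of $Z\times A$ in $k(X)$, and push $B$ forward. We still have a $\delta$-pair. By Lemmas \ref{fiber} and \ref{insep}, $(h,a)$ is of abelian type. By Remark \ref{descend} we may assume $D=h^*N$, after changing $N$ in its $\Q$-linear equivalence class. Theorem \ref{seshadri} with $\Lambda=134/\delta$ gives \eqref{bound}, because $134\gamma_2<4\cdot10^7$.

\subsection{The case $d=2$ and $d'=1$}\label{ellcase}
Now $Z$ is a curve. Let $X\xrightarrow{g}T\to Z\times A$ be the Stein factorization. By Lemma \ref{fiber}, the generic fiber of $g$ is a smooth curve of genus one. Let $\Delta$ be the minimal discriminant divisor on $T$ of its Jacobian. We also write $N$ for its pull-back to $T$.

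Let $W$ be the normalized fiber of $T\to A$, and let $F\to W$ be the normalized fiber of $a$ over it. The pencil on $F$ given by Lemma \ref{low} comes from $W$. Hence
\begin{equation}\label{degW}
N\cdot W\ge\delta/66 .
\end{equation}
This settles the case $A=0$, so assume $n=\dim A>0$.

\emph{Step 1: a bound for the discriminant.} For nef divisors $H_1,\dots,H_n$ on $T$ we have
\begin{equation}\label{cbf}
(N-K_T-\Delta/12)\cdot H_1\cdots H_n\ge0 .
\end{equation}
To see this, we may take the $H_i$ very ample and general, cutting out a smooth curve $C$. Let $S\to C$ be the relatively minimal smooth model of $g^{-1}(C)$. Adjunction, normalization and minimal resolution show that the pull-back of $(N-K_T)|_C$ is $\Q$-linearly equivalent to $K_{S/C}$ plus an effective divisor. The canonical bundle formula \cite{BM77} then gives $(N-K_T)\cdot C\ge\chi(\O_S)$. The surface $S$ and its Jacobian have the same $\chi(\O)$ \cite[Chapter V]{CD89}. Since $p>3$ and $C$ is general, minimal Weierstrass equations restrict to minimal ones. Hence $\chi(\O_S)=\Delta\cdot C/12$, proving \eqref{cbf}.

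Let $H$ be the pull-back of an ample divisor on $A$. The geometric generic fiber of $T\to Z$ is normal, since it arises in the Stein factorization of $G\to A$. It is finite over $A$, so $K_T\cdot N\cdot H^{n-1}\ge0$ by Lemma \ref{psef}. Applying \eqref{cbf} to $N\cdot H^{n-1}$ gives
$$K_T\cdot N\cdot H^{n-1}=\Delta\cdot N\cdot H^{n-1}=0 .$$
Thus $T\to Z$ is of abelian type by Lemma \ref{insep}, and $\Delta$ is pulled back from $Z$ by Lemma \ref{product}.

Next apply \eqref{cbf} to $H^n$. Lemma \ref{fiber} gives $K_T\cdot W\ge-2$, so $\Delta\cdot W\le12(N\cdot W+2)$. Both $\Delta$ and $N$ come from the curve $Z$, so \eqref{degW} yields
\begin{equation}\label{disc}
\Delta\preceq(1596/\delta)N .
\end{equation}
The $j$-invariant satisfies $(j)_\infty\le\Delta$, so it lies in $k(Z)$. If it is non-constant, \eqref{disc} gives $\deg N\ge\delta/1596$. From now on assume that it is constant.

\emph{Step 2: enlarging the abelian variety.} The Jacobian becomes a constant elliptic curve $E$ over a cyclic cover $T_1\to T$ of degree dividing $4$ or $6$. This cover is tame, and is unramified in codimension one outside $\Delta$. Over $k(T_1)$ the generic fiber of $g$ is an $E$-torsor of some finite order $i$. It therefore has a map to $E$ that is equivariant along $[i]$.

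Let $X'$ be the normalization of $T_1\times E$ in $k(X)k(T_1)$. It is non-uniruled. The curve $E$ acts on $X'$ over $T_1$. The fibers are connected curves and the orbits are complete curves, so the action is transitive on fibers. Singular loci are $E$-stable. Consequently each prime divisor $Q_1\subset T_1$ has a unique prime divisor $S'\subset X'$ over it, and both $X'$ and $S'$ are regular over the generic point of $Q_1$.

Choose a rational top form $\omega$ on $X$ with $K_X=\dv(\omega)$ vertical over $T$, and let $K_{X'}$ be its divisor on $X'$. By Remark \ref{descend}, $D=K_X+B$ is the pull-back of a divisor on $T$. Let $D'$ be the pull-back of that divisor to $X'$. Let $B_T$ be the largest divisor on $T$ with $g^*B_T\le B_{\mathrm{red}}$ over the codimension one points of $T$. It is vertical over $Z$, and $B_T\preceq N/\delta$ by \eqref{type} and Lemma \ref{descent}. We claim that
\begin{equation}\label{compare}
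K_{X'}+\tfrac12\Sigma(D')\le D'+(B_T+\Delta)|_{X'} .
\end{equation}

All terms are vertical over $T_1$, so we check this along $S'$. Let $Q\subset T$ be the image of $Q_1$. Choose a prime divisor $S\subset X$ over $Q$ along which $g^*B_T=B_{\mathrm{red}}$. Extend $\ord_S$ to a valuation of $k(X')$ over $Q_1$. Call its normalization $v$, let $r$ be the ramification index, and put $l=v(S')$. The pair $(X',S')$ is lc near the center of $v$, and the extension is tame. Hence
$$l(\ord_{S'}\omega+1)\le v(\omega)+1=r(\ord_S\omega+1)\le l\ord_{S'}D'+r ,$$
that is,
$$\ord_{S'}(K_{X'}-D')\le-1+r/l .$$
If $S\subset\Supp B$ or $Q\subset\Supp\Delta$, then $(B_T+\Delta)|_{X'}$ has coefficient at least $r/l$ along $S'$, and \eqref{compare} holds. Otherwise $r=1$. If $l\ge2$, then $-1+r/l\le-\frac12$. If $l=1$, then $\ord_{S'}D'=\ord_SD$ is an integer, so $S'\not\subset\Sigma(D')$. This proves \eqref{compare}.

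\emph{Step 3: applying Theorem \ref{seshadri}.} By \eqref{disc} and \eqref{compare}, we have $K_{X'}+\frac12\Sigma(D')\preceq(1598/\delta)D'$. So $(X',D')$ has type $\Lambda=3196/\delta$.

Let $X'\to Z_1\to Z$ be the Stein factorization. Then $Z_1\to Z$ has degree at most $6$, and $X'\to Z_1\times A\times E$ is finite and surjective. On the generic fiber over $Z_1$, \eqref{compare} gives $K_{X'}\le D'\sim_\Q0$. By Lemmas \ref{fiber} and \ref{insep}, equality holds there and $X'\to Z_1$ is of abelian type. After adding a principal divisor, $D'$ is therefore the pull-back of a divisor $N_1\sim_\Q N|_{Z_1}$.

The fibers of $X'\to A\times E$ are curves, so the Seshadri hypothesis of Theorem \ref{seshadri} holds by Lemmas \ref{fiber} and \ref{low} (1). We conclude that
$$\deg N\ge\frac{\deg N_1}{6}\ge\frac{\delta}{6\cdot90\cdot3196},$$
which proves \eqref{bound}.

\subsection{End of the proofs}
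We return to the notation at the start of this section.

\begin{proof}[Proof of Theorems \ref{threefolds} and \ref{main}]
Let $m\ge10^9/\delta$ be divisible by $b$. As $b\le66$, we can write $m=m_1+m_2+m_3$, with each $m_i\ge2\cdot10^8/\delta$ divisible by $b$. By Proposition \ref{rounding} and \eqref{bound}, each $\lfloor m_iN\rfloor$ is admissible for $a'$. By Proposition \ref{birational}, their sum defines a birational map. Hence so does $\lfloor mN\rfloor$, and $|\lfloor mD\rfloor|$ defines $h$. This proves Theorem \ref{main}. Under the hypotheses of Theorem \ref{threefolds}, $K_X+B$ is semi-ample by \cite{Xu24} and $d\le2$, so that theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyd}]
Here $D$ is big on the normalized fiber of $a$. So $d'=d$, and $b=1$ by Theorem \ref{indexthm}. For $d\ge1$, the argument of Sec. \ref{bigcase} with $\Lambda=1/\delta$ gives $\eps_{a'}(N)\ge\delta/\gamma_d$. We conclude as above, with $C(d)=6d\gamma_d+9$ and $C(0)=9$.
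\end{proof}

\begin{proof}[Proof of Corollary \ref{optimal}]
The number $m_0$ is the least common multiple of the integers $b$ with $\varphi(b)\le20$, and $m_0>10^9$. So (3) implies (2).

A 3-fold as in (1) has a terminal minimal model over its Albanese variety (\cite{HX15}, \cite{Bir16}). Its canonical divisor is nef by the cone theorem, and semi-ample by \cite{Zh19}. So (2) implies (1).

Let $n\in\{32,27,25,7,11,13,17,19,66\}$. There is a complex K3 surface with a purely non-symplectic automorphism of order $n$ \cite{MO98}, and we may specialize it to a number field. It has ordinary reduction $S$ at infinitely many primes \cite{BZ09}, and an ordinary K3 surface is non-uniruled. Take such a prime $p>n$. Let $\mathbb Z/n$ act on $S$ by the automorphism and on an elliptic curve $E$ by translations of order $n$. Then $(S\times E)/(\mathbb Z/n)$ is a smooth non-uniruled 3-fold with non-trivial Albanese map, and its canonical class has order $n$. So (1) implies (3).
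\end{proof}

\begin{rem}\label{sharp}
(1) The last construction shows that $b=66$ occurs.

(2) Let $X$ be an abelian variety and $B=\delta H$, with $H$ an ample prime divisor. Then $\lfloor mB\rfloor=0$ for $m<1/\delta$, so the order of growth in $\delta$ cannot be improved.

(3) Let $X=(C\times A)/(\mathbb Z/n)$ with $p\nmid n$. Suppose that the group acts faithfully, with a fixed point, on a curve $C$ of genus at least two, and freely by translations on an abelian surface $A$. Then $K_X$ has order $n$ on the corresponding reduced multiple fiber. So $|mK_X|$ is base point free only if $n$ divides $m$.

(4) Non-uniruledness cannot simply be omitted. On $\PP^1\times A$, let $B$ consist of three fibers over $\PP^1$ with coefficient $\frac23+\eta$, where $\eta>0$ is small. Then $|\lfloor m(K_X+B)\rfloor|$ defines the Iitaka fibration only if $m\ge1/(3\eta)$.
\end{rem}

\end{document}
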